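\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\U}{\underline}
\newcommand{\PN}[1]{{\mathbb{P}^{#1}}}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Commutative semifields from cross products]{Commutative semifields from cross products:\\ a short proof of a theorem of G\"olo\u{g}lu and K\"olsch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of G\"olo\u{g}lu and K\"olsch [arXiv:2605.14009 (2026)] says that a
certain semiquadratic map permutes $\PN2(\F_q)$ exactly when an associated
projective polynomial has no root in $\F_q$. When $q$ and the order of the
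companion automorphism are odd, the same condition decides whether the map
yields a commutative pre-semifield. We prove both statements in about a page,
using only linear algebra. The map is the cross product of a linear and a
semilinear map, so a preimage of any point is found by solving two homogeneous
linear equations in three unknowns.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Products of linear and semilinear forms give maps of $\F_q^n$ that are
homogeneous over $\F_q$ and quadratic over the prime field. Such maps are a
source both of permutations of projective spaces and of semifields. Our
terminology follows \cite{GK}.

\begin{definition}
Let $p$ be a prime, $q=p^m$ and $\sigma=p^k$ with $k\ge0$. We also write
$\sigma$ for the automorphism $x\mapsto x^\sigma$ of $\F_q$, whose order is
$m/\gcd(k,m)$.
\begin{enumerate}[(i)]
\item A map $M$ between $\F_q$-vector spaces is \emph{$\sigma$-semilinear} if
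it is additive and $M(\lambda\U v)=\lambda^\sigma M(\U v)$ for all scalars
$\lambda$ and vectors $\U v$.
\item A map $\F_q^n\to\F_q^n$ is \emph{$\sigma$-semiquadratic} if each of its
coordinates is an $\F_q$-linear combination of the monomials $x_ix_j^\sigma$.
\end{enumerate}
\end{definition}

Throughout, $a,b,c\in\F_q$ are arbitrary, $F=(F_1,F_2,F_3)$ is the
$\sigma$-semiquadratic map of $\F_q^3$ with coordinates
\begin{align*}
F_1(x,y,z) &=  x^{\sigma+1} + ay^{\sigma}z + bx^{\sigma}y + cx^{\sigma}z,\\
F_2(x,y,z) &= ay^{\sigma+1} +  z^{\sigma}x + bz^{\sigma}y + cx^{\sigma}y,\\
F_3(x,y,z) &=  z^{\sigma+1} -  x^{\sigma}y,
\end{align*}
and $P$ is the polynomial
\[
P(t)=t^{\sigma^2+\sigma+1}+ct^{\sigma^2+\sigma}+bt^{\sigma^2}+a .
\]

\subsection{Semifields}
A multiplication $\ast$ makes $\F_q^n$ a \emph{pre-semifield} if it is additive
in each argument and $\U u\ast\U v=\U0$ forces $\U u=\U0$ or $\U v=\U0$. The
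multiplication considered here is the \emph{polarization}
\[
\U u\ast\U v=F(\U u+\U v)-F(\U u)-F(\U v),
\]
which is visibly commutative. Our purpose is to give a short proof of the main
theorem of G\"olo\u{g}lu and K\"olsch.

\begin{theorem}[{\cite[Theorem 1.6]{GK}}]\label{thm_semifield}
Suppose that $q$ and $m/\gcd(k,m)$ are odd. Then $(\F_q^3,+,\ast)$ is a
pre-semifield if and only if $P$ has no root in $\F_q$.
\end{theorem}

The same paper shows that this family contains the Zha--Kyureghyan--Wang and
Bierbrauer semifields of order $q^3$, together with new ones. Those isotopy
results are separate theorems, and we do not revisit them.

\subsection{Bijections of \texorpdfstring{$\PN2(\F_q)$}{the projective plane}}
Since $F(\lambda\U v)=\lambda^{\sigma+1}F(\U v)$, the map $F$ induces a map
$\overline F$ of $\PN2(\F_q)$ precisely when it has no \emph{non-trivial zero},
that is, no zero other than $\U0$. The projective form of the theorem holds for
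all $p$, $m$ and $k$.

\begin{theorem}[{\cite[Theorem 1.9]{GK}}]\label{thm_bijection}
The map $F$ induces a permutation of $\PN2(\F_q)$ if and only if $P$ has no
root in $\F_q$.
\end{theorem}

The only earlier proof we know is the original one \cite[Section 3]{GK}. It
finds preimages by elimination, after separating several cases and setting aside
two exceptional sets of values. To see that these sets are disjoint, one must
show that a second polynomial has as many roots as $P$. This is done in
\cite[Lemmas B.2--B.4]{GK} with adjoints of linearized polynomials, extending
work of Ore \cite{Ore}. Theorem~\ref{thm_semifield} is then deduced from results
on two-to-one maps due to Weng and Zeng \cite{WZ} and to Kyureghyan and Pott
\cite{KP}.

We write $F$ as a cross product, which makes surjectivity a matter of counting
equations and unknowns. All points are treated at once. The elimination, the
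exceptional sets and the second polynomial disappear, and no result from the
papers above is used.

The geometry behind the argument is classical. For $\sigma=\id$, a cross product
of two linear maps is the usual determinantal description of a quadratic Cremona
transformation (see \cite[Chapter 7]{Dolgachev}). The surjectivity step is the
observation underlying the counting proof of Baer's theorem that a collineation
of a finite projective plane fixes equally many points and lines (for the
theorem, see \cite{Baer} and \cite[Chapter XIII]{HP}). For $p=2$, the maps $F$
are studied further in \cite{GK2}, and Ma, Liu and Huang \cite{MLH} classify the
almost perfect nonlinear ones up to CCZ-equivalence. We know \cite{MLH} only from
excerpts. As it cites work on irreducible semilinear maps, it may well contain a
cross product form of $F$ for $p=2$, and we claim no priority for that form.

\subsection{Structure of the paper}
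Section~\ref{sec_prelim} lists the linear algebra that we need, and
Section~\ref{sec_main} proves both theorems. Section~\ref{sec_further}, on which
those proofs do not depend, explains the geometry, inverts $\overline F$, and
recovers the differential uniformity found in \cite{GK2}.

\section{Preliminaries}\label{sec_prelim}

\subsection{The cross product}
On $\F_q^3$ we use the products $\U u\cdot\U v=u_1v_1+u_2v_2+u_3v_3$ and
\[
\U u\times\U v=(u_2v_3-u_3v_2,\ u_3v_1-u_1v_3,\ u_1v_2-u_2v_1).
\]
As over any field, $\U u\times\U v=\U0$ if and only if $\U u$ and $\U v$ are
linearly dependent, and
\begin{equation}\label{eq_triple}
\U w\times(\U u\times\U v)=(\U w\cdot\U v)\,\U u-(\U w\cdot\U u)\,\U v .
\end{equation}

\subsection{Semilinear equations}\label{sec_semilinear}
Every element of $\F_q$ is a $\sigma$-th power. A $\sigma$-semilinear map
$\ell\colon\F_q^3\to\F_q$ can therefore be written as
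\[
\ell(x,y,z)=\alpha^\sigma x^\sigma+\beta^\sigma y^\sigma+\gamma^\sigma z^\sigma
=(\alpha x+\beta y+\gamma z)^\sigma ,
\]
so $\ell(x,y,z)=0$ is equivalent to a homogeneous linear equation.

\section{Proof of the main result}\label{sec_main}

Define a linear map $L$ and a $\sigma$-semilinear map $M$ of $\F_q^3$ by
\[
L(x,y,z)=(y,\ -z,\ x+by),\qquad
M(x,y,z)=(z^\sigma,\ -x^\sigma,\ -ay^\sigma-cx^\sigma).
\]
For $\U v=(x,y,z)$ we have, writing the result as a column,
\begin{equation}\label{eq_cross}
L(\U v)\times M(\U v)=
\begin{pmatrix}
z(ay^\sigma+cx^\sigma)+(x+by)x^\sigma\\
(x+by)z^\sigma+y(ay^\sigma+cx^\sigma)\\
-yx^\sigma+z^{\sigma+1}
\end{pmatrix}
=F(\U v).
\end{equation}

\subsection{Proof of Theorem~\ref{thm_bijection}}
We begin with the projective statement.

\begin{theorem*}
The map $F$ induces a permutation of $\PN2(\F_q)$ if and only if $P$ has no
root in $\F_q$.
\end{theorem*}

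\begin{proof}
\textbf{Zeros of $F$.}
Let $(x,y,z)\ne\U0$ satisfy $F_3(x,y,z)=0$, that is, $z^{\sigma+1}=x^\sigma y$.
If $y=0$, then $z=0$ and $F_1(x,y,z)=x^{\sigma+1}\ne0$. Otherwise scale to $y=1$
and write $z=t^\sigma$, so that $x=t^{\sigma+1}$. For every $t\in\F_q$,
substitution gives
\[
F(t^{\sigma+1},1,t^\sigma)=P(t)\,(t^\sigma,1,0).
\]
Hence
\begin{equation}\label{eq_zeros}
F\text{ has a non-trivial zero}\iff P\text{ has a root in }\F_q .
\end{equation}
It remains to show that $\overline F$ is bijective when $F$ has no non-trivial
zero.

\textbf{Surjectivity.}
Let $\U w\ne\U0$. By Section~\ref{sec_semilinear}, the conditions
\begin{equation}\label{eq_system}
\U w\cdot L(\U v)=0,\qquad \U w\cdot M(\U v)=0
\end{equation}
amount to two homogeneous linear equations in the three coordinates of $\U v$,
so they have a solution $\U v\ne\U0$. For any such solution,
Eqs.~\eqref{eq_triple} and~\eqref{eq_cross} give $\U w\times F(\U v)=\U0$. As
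$F(\U v)\ne\U0$, the vectors $F(\U v)$ and $\U w$ represent the same point. Thus
$\overline F$ maps the finite set $\PN2(\F_q)$ onto itself, and is bijective.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_semifield}}
We pass to the polarization by comparing $F(\U u+\U v)$ with $F(\U u-\U v)$.
This is the standard device relating two-to-one maps to pre-semifields
(cf.\ \cite{WZ}).

\begin{theorem*}
Suppose that $q$ and $m/\gcd(k,m)$ are odd. Then $(\F_q^3,+,\ast)$ is a
pre-semifield if and only if $P$ has no root in $\F_q$.
\end{theorem*}

\begin{proof}
By Eq.~\eqref{eq_cross},
\begin{equation}\label{eq_product}
\U u\ast\U v=L(\U u)\times M(\U v)+L(\U v)\times M(\U u).
\end{equation}
So $\ast$ is additive in each argument, and for $\lambda\in\F_q$,
\begin{equation}\label{eq_multiple}
\U u\ast(\lambda\U u)=(\lambda^\sigma+\lambda)F(\U u).
\end{equation}
If $P$ has a root, then $F$ has a non-trivial zero $\U u$ by \eqref{eq_zeros},
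and $\U u\ast\U u=2F(\U u)=\U0$. So we do not get a pre-semifield.

Now let $P$ have no root, and let $\U u\ast\U v=\U0$ with $\U u\ne\U0$. Then
\[
F(\U u+\U v)=F(\U u)+F(\U v)=F(\U u-\U v).
\]
If $\U u,\U v$ were linearly independent, then, $q$ being odd, $\U u+\U v$ and
$\U u-\U v$ would represent distinct points with the same image, contrary to
Theorem~\ref{thm_bijection}. Hence $\U v=\lambda\U u$ for some $\lambda\in\F_q$.
Since $F(\U u)\ne\U0$, Eq.~\eqref{eq_multiple} gives $\lambda^\sigma=-\lambda$.
The order $e$ of $\sigma$ is odd, so
$\lambda=\lambda^{\sigma^e}=(-1)^e\lambda=-\lambda$. Therefore $\lambda=0$ and
$\U v=\U0$.
\end{proof}

\section{Geometric meaning and further consequences}\label{sec_further}

In this section $p$, $m$ and $k$ are arbitrary and $P$ has no root in $\F_q$.
In particular, $a=P(0)\ne0$.

\subsection{Collineations without fixed points}
Both $L$ and $M$ are now invertible, so $T=M\circ L^{-1}$ defines a collineation
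of $\PN2(\F_q)$, and
\[
F(L^{-1}(\U v))=\U v\times T(\U v).
\]
By \eqref{eq_zeros}, $T$ fixes no point. Read in line coordinates, the right
hand side is the line joining a point to its image under $T$. Surjectivity says
that every line $l$ arises in this way, and it holds because $l$ meets
$T^{-1}(l)$. A direct proof of injectivity would have to show first that $T$
fixes no line. Proving surjectivity instead avoids this step.

\subsection{The inverse permutation}
For $\U w=(r,s,t)\ne\U0$, the system \eqref{eq_system} says that
$(x^\sigma,y^\sigma,z^\sigma)$ is orthogonal to
\[
(t^\sigma,\ (r+bt)^\sigma,\ -s^\sigma)\quad\text{and}\quad(-s-ct,\ -at,\ r).
\]
Every non-zero solution represents the unique preimage of the point $\U w$, so
these two vectors are linearly independent. Their cross product shows that the
preimage $(x,y,z)$ is given, up to a scalar, by
\[
x^\sigma=r(r+bt)^\sigma-as^\sigma t,\qquad
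y^\sigma=s^\sigma(s+ct)-rt^\sigma,\qquad
z^\sigma=(r+bt)^\sigma(s+ct)-at^{\sigma+1}.
\]
For $t=1$ and $z\ne0$, the quotient $x^\sigma/z^\sigma$ is the expression
reached at the end of the elimination in \cite[Section 3.2]{GK}.

\subsection{The polarization in arbitrary characteristic}
The system \eqref{eq_system} also determines the zero divisors of $\ast$ without
any parity assumption.

\begin{proposition}\label{prop_kernel}
Let $\U u\ne\U0$. Then $\U u\ast\U v=\U0$ if and only if $\U v=\lambda\U u$ for
some $\lambda\in\F_q$ with $\lambda^\sigma+\lambda=0$.
\end{proposition}

\begin{proof}
By Eq.~\eqref{eq_multiple}, it suffices to show that every $\U v\ne\U0$ with
$\U u\ast\U v=\U0$ is a multiple of $\U u$. The scalar triple product is
alternating, so Eq.~\eqref{eq_product} gives
\[
L(\U u)\cdot(\U u\ast\U v)=-F(\U u)\cdot L(\U v),\qquad
M(\U u)\cdot(\U u\ast\U v)=-F(\U u)\cdot M(\U v).
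\]
Thus $\U v$ solves \eqref{eq_system} for $\U w=F(\U u)$. The points represented
by $\U u$ and $\U v$ then have the same image under $\overline F$, and they
coincide by Theorem~\ref{thm_bijection}.
\end{proof}

For $p=2$ and $d=\gcd(k,m)$, the condition on $\lambda$ reads
$\lambda\in\F_{2^d}$. Hence $\U v\mapsto F(\U v+\U u)+F(\U v)$ is $2^d$-to-one
for every $\U u\ne\U0$, that is, $F$ has differential uniformity $2^d$. This is
\cite[Theorem 1.3]{GK2}, where the hypothesis is stated in the equivalent form
that $a\ne0$ and the reciprocal polynomial
$at^{\sigma^2+\sigma+1}+bt^{\sigma+1}+ct+1$ of $P$ has no root in $\F_q$.

\end{document}
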